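\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15.4cm,textheight=23.5cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\DeclareMathOperator{\wt}{w}
\newcommand{\us}{\mathrm u}
\newcommand{\vs}{\mathrm v}
\newcommand{\ee}{\mathrm e}
\newcommand{\gap}{\mathrm{gap}}

\title{\bfseries Sharp Rates for the Exhaustive Peres Transform:\\ Sparsity, Regret and the Boundary Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exhaustive Peres transform splits a string of length $N$ into fair bits and a residual. Garivier proved that the residual has $O(N^{\beta_*})$ ones, $\beta_*=0.7729\ldots$, and conjectured that the true exponent lies between $0.69$ and $0.73$. From this sparsity he derived a code without parameters, code G, of regret $O(N^{\beta_*}\log N)$. We find the exact orders. The largest number of residual ones is $\Theta(N^{\beta_*}(\log N)^{-\eta})$ with $\eta=0.542\ldots$, which disproves the conjecture; the logarithm is the correction to the minimum of a branching random walk. The worst-case regret of code G is nevertheless polynomially smaller: it is $\Theta(N^\kappa)$, where $\kappa=0.6942\ldots$ is the binary logarithm of the golden ratio. We also determine, up to absolute constants and for all $2\le J\le N$, the penalty for coding $J$ concatenated pieces without their cuts. For two pieces it is $N^\kappa(\log N)^{1.346\ldots+o(1)}$, and no code that stores the fair bits unchanged has a penalty of smaller order. After a Burrows--Wheeler transform, $\kappa$ is the exact exponent of the regret of code G against the empirical conditional entropy of every fixed order.
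\end{abstract}

\section{Introduction}

Von Neumann \cite{vN} obtains unbiased bits from the unequal pairs of a biased sequence. Peres \cite{Peres} reaches the entropy by applying the same rule recursively to the XORs of the pairs and to the values of the equal pairs, and Pae \cite{Pae} studies such recursions run to exhaustion. For a fair coin, Lim, Liao and Yao \cite{LLY} showed that the mean number of bits lost is $N^{\kappa+o(1)}$, where
\[
\kappa=\log\varphi=0.69424\ldots,\qquad\varphi=\tfrac12(1+\sqrt5).
\]

Garivier \cite{Gar} keeps the bits that are not extracted, which turns the recursion into a bijection $s\mapsto(Y;R)$, and proves that the residual $R$ of \emph{every} string is sparse. Let $\alpha\in(0,\frac12)$ solve $h(\alpha)=1-\alpha$, with $h$ the binary entropy, and put
\[
\beta_*=1-\alpha=0.77290\ldots,\qquad\mu=1+\log\frac{1-\alpha}\alpha=2.7670\ldots,\qquad\eta=\frac3{2\mu}=0.542\ldots
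\]
His bound on the number of residual ones is $\sqrt3N^{0.793}$, refined to $O(N^{\beta_*})$ in \cite[Appendix~A]{Gar}. The same exponent governs his bounds for code G, which writes the gaps of $R$ and copies $Y$: on a single string, on a concatenation, and after a Burrows--Wheeler transform (BWT). We know of no better bounds. The first two open problems of \cite{Gar} ask for the growth of the residual weight, whose exponent is conjectured there to lie in $[0.69,0.73]$, and for the true penalty on concatenations. This paper solves both and finds the order of the regret (Table~\ref{tab:guide}).

\begin{enumerate}
\item \emph{The exact sparsity} (Section~\ref{sec:sparse}). The largest number of residual ones has order $N^{\beta_*}(\log N)^{-\eta}$ (Theorem~\ref{thm:sparse}). We bound it from both sides by the distribution function of the minimum of one branching random walk. The asymptotics of such minima are known \cite{ABR,HS,Mal}; the two comparisons are new.
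\item \emph{The exact regret of code G} (Section~\ref{sec:regret}). By the first result, no sparsity bound can lower the exponent $\beta_*$. But a string with many residual ones also has few fair bits, and we show that this saving pays for the residual. The worst-case regret has order $N^\kappa$, with no logarithm (Theorem~\ref{thm:regret}). The exponent found in \cite{LLY} for a mean under the fair law thus governs the worst individual string.
\item \emph{The exact boundary penalty} (Section~\ref{sec:concat}). With $\Lambda=\log(4N/J)$, the penalty for $J\ge2$ pieces has order
\begin{equation}\label{eq:Pi}
\Pi(N,J)=N^\kappa\big(J\,S(\Lambda)\big)^{1-\kappa},\qquad S(\Lambda)=\Big(\frac\Lambda{(\log\Lambda)^\eta}\Big)^{1/\alpha}
\end{equation}
(Theorem~\ref{thm:concat}). The power of $\Lambda$ is $(1-\kappa)/\alpha=1.346\ldots$. The lower bound comes from the fair bits alone. The bound after the BWT follows (Corollary~\ref{cor:bwt}).
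\end{enumerate}

\begin{table}[t]
\caption{Worst cases over $\bits^N$.}\label{tab:guide}
\centering\small
\begin{tabular}{lll}
\toprule
Quantity & Best bound in \cite{Gar} & This paper\\
\midrule
Residual ones & $O(N^{\beta_*})$ & $\Theta(N^{\beta_*}(\log N)^{-\eta})$\\
Regret of code G & $O(N^{\beta_*}\log N)$ & $\Theta(N^\kappa)$\\
Penalty, $J\ge2$ pieces & $O(N^{\beta_*}(J^{1-\beta_*}+\log N))$, $\Omega(\log^2N)$ & $\Theta(\Pi(N,J))$\\
After the BWT, fixed order & $O(N^{\beta_*}\log N)$ & $N^{\kappa+o(1)}$\\
\bottomrule
\end{tabular}
\end{table}

\emph{Notation.} A string $s$ has length $|s|$ and weight (number of ones) $\wt(s)$. Logarithms are binary unless written $\ln$. The letters $c,C$ denote positive absolute constants that may change between occurrences, and $A\asymp B$ means $cB\le A\le CB$. The empirical entropy of a string of length $m$ and weight $w$ is $E(s)=mh(w/m)$, or $0$ if $m=0$. We use the standard inequalities
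\begin{equation}\label{eq:E}
E(s)+E(t)\le E(st),\qquad E(s)\le w\log\frac{\ee m}w,\qquad0\le E(s)-\log\binom mw\le\log(m+1).
\end{equation}

\section{The Transform and Trimmed Trees}

\subsection{The Transform and Code G}

This subsection recalls what we need from \cite[Sections~2 and~3]{Gar}. Cut $s$ into $n=\lfloor|s|/2\rfloor$ consecutive pairs and a remainder $r$ of length $0$ or $1$. Let $u$ list the XORs of the pairs, $y$ the second bits of the $k=\wt(u)$ unequal pairs, and $v$ the values of the $n-k$ equal pairs. The map $\sigma(s)=(u,y,v,r)$ is a bijection onto the quadruples with these lengths, and
\begin{equation}\label{eq:weight}
\wt(s)=\wt(u)+2\wt(v)+\wt(r).
\end{equation}
If $|s|\le1$, then $Y(s)$ is empty and $R(s)=s$. Otherwise $Y(s)=Y(u)\,y\,Y(v)$ and $R(s)=R(u)R(v)\,r$. Write $F(s)=|Y(s)|=|s|-|R(s)|$ and $z(s)=\wt(R(s))$. Each residual $R$ that occurs at length $N$ belongs to exactly $2^{N-|R|}$ strings, all of one weight, so that
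\begin{equation}\label{eq:FE}
F(s)\le E(s).
\end{equation}

For $R=0^{g_0}10^{g_1}1\cdots10^{g_z}$, the gap description writes the Elias gamma codes of $g_0+1,\dots,g_z+1$, omitting the last if $g_z=0$. The gamma code of $a\ge1$ has length $\gamma(a)=2\lfloor\log a\rfloor+1$. By concavity, the length of the description satisfies
\begin{equation}\label{eq:gap}
L_\gap(R)\le\bar L(R):=\sum_{i=0}^z\big(1+2\log(g_i+1)\big)\le(z+1)\Big[1+2\log\Big(1+\frac{|R|}{z+1}\Big)\Big].
\end{equation}
Code G appends $Y(s)$ to the gap description of $R(s)$. It is a prefix code on $\bits^N$, of length $L_G(s)=L_\gap(R(s))+F(s)$.

\subsection{Trimmed Trees}

Inside a concatenation, a piece may lose a bit to each neighbour at every step. We therefore prove the upper bounds for a slightly more general recursion.

\begin{definition}[Trimmed tree]
A trimmed tree is a family of strings $x_\pi$, the \emph{nodes}, indexed by the paths $\pi\in\{\us,\vs\}^*$, with the following property. From each node $x_\pi$ at most one bit is \emph{trimmed} at each end, leaving a \emph{core} of even length, and the children $x_{\pi\us}$, $x_{\pi\vs}$ are the strings $u$, $v$ of the core. For a node $x$, let $z^\circ(x)$ be the number of trimmed ones, and $F^\circ(x)$ the number of unequal pairs of the cores, in the subtree rooted at $x$.
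\end{definition}

The \emph{ordinary tree} of $s$ trims only the remainders, and has $z^\circ=z$ and $F^\circ=F$. Let $v(\pi)$ count the letters $\vs$ of $\pi$, and give a one trimmed at $\pi$ the \emph{charge} $2^{v(\pi)}$. By \eqref{eq:weight} and induction, the charges add up to the weight of the root. For the ordinary tree this is the charge identity of \cite{Gar}.

The \emph{deficit} of a node is $\Delta(x)=E(x)-F^\circ(x)$. If its children are $u,v$, its \emph{local deficit} is $I(x)=\Delta(x)-\Delta(u)-\Delta(v)$. The next lemma is an empirical form of Peres's entropy identity \cite{Peres}.

\begin{lemma}\label{lem:deficit}
At every node, $\Delta(x)\ge I(x)\ge0$. If the core has length $2n\ge2$, weight $2n\theta$ and $k$ unequal pairs, then $I(x)\ge(\sqrt k-\sqrt{\bar k})^2$, where $\bar k=2n\theta(1-\theta)$.
\end{lemma}

\begin{proof}
If the core is empty, $I(x)=E(x)\ge0$. Otherwise let $Q$ be the empirical law of its pairs, symmetrised by giving mass $k/(2n)$ to each of $01$ and $10$. The chain rule gives $nH(Q)=E(u)+k+E(v)$. Both marginals of $Q$ are Bernoulli$(\theta)$, and $E(x)\ge2nh(\theta)$ by \eqref{eq:E}. Hence
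\[
I(x)=E(x)-k-E(u)-E(v)\ge n\,\mathrm D\big(Q\,\|\,\mathrm{Bernoulli}(\theta)^{\otimes2}\big).
\]
A divergence $\mathrm D(Q\|Q')$ is at least $\sum(\sqrt Q-\sqrt{Q'})^2$, and the terms $01$ and $10$ give the stated bound. Finally, $\Delta(x)$ is the sum of the local deficits in the subtree.
\end{proof}

\section{The Exact Sparsity of the Residual}\label{sec:sparse}

Put $Z(N)=\max_{s\in\bits^N}z(s)$ and $\zeta(m)=m^{\beta_*}(\log2m)^{-\eta}$. For a string $x$ of length $m\ge1$ and weight $w$, put
\[
\rho(x)=\frac{1+\min(w,m-w)}m\le2 .
\]

\begin{theorem}[Exact sparsity]\label{thm:sparse}
$Z(N)\asymp\zeta(N)$ for $N\ge1$. Moreover, every nonempty node of a trimmed tree satisfies
\begin{equation}\label{eq:refined}
z^\circ(x)+1\le C\,\zeta(|x|)\,\rho(x)^{7/11}.
\end{equation}
\end{theorem}

\subsection{A Branching Random Walk}

Start with one particle at $0$. In each generation, independently, a particle at $i$ is replaced by a child at $i+1$ and, with probability $\frac12$, a second child at $i$. Let $P_n(j)$ be the probability that generation $n$ has a particle at a position at most $j$. Then $P_0(j)=\mathbf 1\{j\ge0\}$, $P_n(0)=2^{-n}$, and conditioning on the first generation gives
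\begin{equation}\label{eq:rec}
P_n(j)=\tfrac12P'+P''-\tfrac12P'P'',\qquad P'=P_{n-1}(j),\quad P''=P_{n-1}(j-1).
\end{equation}

We use the following known result. Consider a branching random walk started at $0$, with boundedly many children and bounded displacements, which never dies out and has mean offspring greater than one. Suppose that the positions $V$ of its first generation satisfy $\E\sum\ee^V=1$ and $\E\sum V\ee^V=0$. If $M_n$ is the largest position in generation $n$, then $(M_n+\frac32\ln n)_{n\ge1}$ is tight, and for a constant $C$ depending on the walk,
\begin{equation}\label{eq:mallein}
\Pr\{M_n\ge-\tfrac32\ln n+t\}\le C(1+t)\ee^{-t}\qquad(0\le t\le\sqrt n).
\end{equation}
See Mallein \cite[Theorem~1.1 and Section~4]{Mal}, whose hypotheses include lattice walks. The logarithmic correction is due to Addario-Berry and Reed \cite{ABR} and to Hu and Shi \cite{HS}, and for branching Brownian motion to Bramson \cite{Bra}.

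\begin{lemma}\label{lem:brw}
Let $j_n=\alpha n+\eta\log n$. For $n\ge1$, we have $P_n(j_n+C)\ge\frac12$, and $P_n(j)\le C\,2^{-\frac{11}4(j_n-j)}$ for all $j$.
\end{lemma}

\begin{proof}
The equation $h(\alpha)=1-\alpha$ and the definition of $\mu$ give $\frac122^{\mu\alpha}=1-\alpha$ and $2^{-\mu(1-\alpha)}=\alpha$. Move a particle of generation $n$ from $i$ to $V=(\alpha n-i)\mu\ln2$. In the first generation, $\E\sum\ee^V=(1-\alpha)+\alpha=1$, and $\E\sum V\ee^V$ is proportional to $\alpha(1-\alpha)-(1-\alpha)\alpha=0$. The left side of \eqref{eq:mallein} is $P_n(j_n-t/(\mu\ln2))$, so tightness gives the first claim. For $t>\sqrt n$, Markov's inequality applied to $\sum\ee^V$ over generation $n$ bounds that probability by $n^{3/2}\ee^{-t}\le t^3\ee^{-t}$. It is thus at most $C(1+t)^3\ee^{-t}$ for all $t\ge0$. Since $\mu>\frac{11}4$, the second claim follows for $j\le j_n$, and it is trivial for $j>j_n$.
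\end{proof}

\subsection{Two Comparisons}

The term $-\frac12P'P''$ in \eqref{eq:rec} has an exact counterpart in the transform: each one of $u$ takes a position away from $v$. This gives a comparison in each direction.

\begin{lemma}[Lower comparison]\label{lem:lower}
For all integers $n\ge0$, $j$ and $0\le m\le2^n$, there is a random string of length $m$ and mean weight $\frac12mP_n(j)$ whose residual ones all have charge at most $2^j$.
\end{lemma}

\begin{proof}
If $j<0$ or $m=0$, take $0^m$. Otherwise, if $m=1$, take a bit of mean $\frac12P_n(j)$. For $m\ge2$, use induction on $n$, with $m'=\lfloor m/2\rfloor$. Draw $u$ with the parameters $(n-1,j,m')$ and then, given $u$, draw $v$ with the parameters $(n-1,j-1,m'-\wt(u))$. Take any $y$ and, if $m$ is odd, a remainder of mean $\frac12P_n(j)$. The charges in $\sigma^{-1}(u,y,v,r)$ are at most $2^j$. By \eqref{eq:weight} and \eqref{eq:rec}, its $m'$ pairs have total mean weight
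\[
\tfrac12m'P'+m'\big(1-\tfrac12P'\big)P''=m'P_n(j).\qedhere
\]
\end{proof}

\begin{lemma}[Upper comparison]\label{lem:upper}
Consider a trimmed tree whose root $x$ has length $m\le2^n$. Let $W_j(x)$ be the sum of those of its charges that are at most $2^j$. For every integer $j\ge-1$,
\[
W_j(x)+2\le\tfrac12(m+5\cdot2^n)\,P_n(j+1).
\]
\end{lemma}

\begin{proof}
For $j=-1$, use $W_{-1}=0$ and $P_n(0)=2^{-n}$. For $n=0$, use $W_j\le m\le1$. Otherwise argue by induction on $n$. Put $H=\frac12(m+5\cdot2^n)$, $P'=P_{n-1}(j+1)$, $P''=P_{n-1}(j)$ and $X=W_j(u)+2$. We have $|u|\le m/2$ and $|v|\le m/2-\wt(u)\le m/2-X+2$, so
\[
X\le\tfrac12HP',\qquad2\big(W_{j-1}(v)+2\big)\le(H-X+2)P''.
\]
At most two ones are trimmed at the root, so $W_j(x)\le W_j(u)+2W_{j-1}(v)+2$. Therefore
\[
W_j(x)+2\le X+(H-X+2)P''-2\le X(1-P'')+HP''\le HP_n(j+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
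Given $m\ge1$, choose $n\ge1$ with $m\le2^n\le2m$, so that $2^{n-j_n}\asymp\zeta(m)$. The string of Lemma~\ref{lem:lower} satisfies $z(s)\ge2^{-j}\wt(s)$. Taking $j=\lceil j_n+C\rceil$ and expectations gives $Z(m)\ge2^{-j}m/4\ge c\,\zeta(m)$.

Now let $x$ be a node of length $m$ and weight $w\ge1$, viewed as the root of its subtree. Since $\sum_{j\ge i}2^{-j-1}2^i=1$, Lemmas~\ref{lem:brw} and~\ref{lem:upper} give
\[
z^\circ(x)=\sum_{j\ge0}2^{-j-1}W_j(x)\le C\sum_j2^{-j}\min\big(w,\,2^{n-\frac{11}4(j_n-j)}\big).
\]
The terms decrease geometrically on both sides of $j^*=j_n-\frac4{11}\log(2^n/w)$. Hence
\[
z^\circ(x)\le Cw2^{-j^*}\le C\zeta(m)(w/m)^{7/11},
\]
and the last bound also holds for $w=0$. Complementing the nodes at the paths $\vs^i$, $i\ge0$, gives a trimmed tree rooted at the complement of $x$, and changes $z^\circ$ by at most $2\log2m$. So $w$ may be replaced by $\min(w,m-w)$ at that additive cost. Finally $1+2\log2m\le C\zeta(m)m^{-7/11}$, because $\beta_*>\frac7{11}$. This proves \eqref{eq:refined}, and with it $Z(m)\le C\zeta(m)$.
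\end{proof}

\section{The Regret of Code G}\label{sec:regret}

\begin{theorem}[Exact regret]\label{thm:regret}
For every $s\in\bits^N$,
\[
L_G(s)\le\log\binom N{\wt(s)}+CN^\kappa.
\]
Conversely, $L_G(s)\ge N+cN^\kappa$ for all but a fraction $C2^{-cN^\kappa}$ of $\bits^N$.
\end{theorem}

For the upper bound we construct a potential of degree $\kappa$ that does not increase when a node has the expected number $\bar k$ of unequal pairs. A node that departs much from $\bar k$ has a local deficit large enough to pay for its whole subtree.

\subsection{A Potential}

For $\theta\in[0,1]$ and $t=|1-2\theta|$, let $f(\theta)=(1+20t)\sqrt{1-t^2}$. For real $a,b\ge0$, let
\[
\Phi_0(a,b)=(a+b)^\kappa f\Big(\frac b{a+b}\Big),\qquad\Phi_0(0,0)=0.
\]
For a string $x$ of length $m\ge1$ and weight $w$, put $\Phi(x)=\Phi_0(m-w,w)+m^{\kappa-1/2}$, and let $\Phi=0$ on the empty string. Since $f(\theta)\asymp\sqrt{\min(\theta,1-\theta)}$,
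\begin{equation}\label{eq:Phi}
\Phi(x)\asymp m^\kappa\sqrt{\rho(x)}.
\end{equation}

\begin{lemma}\label{lem:potential}
(i) For $n>0$, $\theta\in[0,1]$ and $\bar k=2n\theta(1-\theta)$,
\[
\Phi_0(n-\bar k,\bar k)+\Phi_0\big(n(1-\theta)^2,n\theta^2\big)\le\Phi_0\big(2n(1-\theta),2n\theta\big).
\]
(ii) If $p,p'\in[0,\infty)^2$ and $\|p\|_1,\|p'\|_1\le m$, then $|\Phi_0(p)-\Phi_0(p')|\le Cm^{\kappa-1/2}\|p-p'\|_1^{1/2}$.
\end{lemma}

\begin{proof}
(i) Put $\xi=t^2$ and $\nu=2^{-\kappa}=1/\varphi$, so that $\nu+\nu^2=1$. The two arguments on the left have coordinate sums $n$ and $n(1+\xi)/2$, and their values of $t$ are $t^2$ and $2t/(1+\xi)$. The left side therefore equals $(2n)^\kappa\sqrt{1-\xi}\,(A_1+20tA_2)$, where
\begin{align*}
A_1&=\nu\sqrt{1+\xi}+\nu^2(1+\xi)^{\kappa-1}\sqrt{1-\xi},\\
A_2&=\nu\sqrt{1+\xi}\,\sqrt\xi+2\nu^2(1+\xi)^{\kappa-2}\sqrt{1-\xi}.
\end{align*}
We have $A_1\le1+\nu\xi/2\le1+t/3$. By Cauchy--Schwarz and $\kappa<1$,
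\[
A_2^2\le\nu^2(1+\xi)+4\nu^4(1+\xi)^{-2}.
\]
The right side is convex in $\xi$, with values $0.9655\ldots$ at $0$ and $0.9098\ldots$ at $1$. So $A_2\le0.983$, and $A_1+20tA_2\le1+(\frac13+19.66)t\le1+20t$.

(ii) By homogeneity and $\kappa>\frac12$, we may assume $m=\|p\|_1=1\ge\|p'\|_1$. The case $p'=0$ is clear. Otherwise the two arguments of $f$ differ by at most $2\|p-p'\|_1$, and $1-\|p'\|_1^\kappa\le\|p-p'\|_1\le2$. The claim follows because $f$ is bounded and $\frac12$-H\"older on $[0,1]$.
\end{proof}

\subsection{Paying With the Deficit}

\begin{proposition}\label{prop:pay}
Let $B\ge3$. Suppose that the nodes of a trimmed tree have costs $\chi(x)$, equal to zero at empty nodes, and that at every nonempty node, with $q=|x|/B$,
\begin{equation}\label{eq:cost}
\chi(x)\le\chi(u)+\chi(v)+B,\qquad\chi(x)\le B\,\rho(x)^{7/11}\max\big(q^\kappa,q^{31/40}\big).
\end{equation}
Then $\chi(x)\le\Delta(x)+CB^{1-\kappa}|x|^\kappa$ at every node.
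\end{proposition}

\begin{proof}
We prove by induction on $i\ge1$ that
\begin{equation}\label{eq:ind}
\chi(x)\le\Delta(x)+K_i\,B^{1-\kappa}\Phi(x)\qquad\text{whenever }|x|\le2^iB.
\end{equation}
Here $K_i=K_{i-1}(1+C'2^{-3(i-1)/1760})$, and $K_1\ge1$ and $C'$ are large absolute constants. The sequence $(K_i)$ is bounded, so \eqref{eq:ind} suffices. Write $m=|x|$ and $\rho=\rho(x)$. By \eqref{eq:Phi}, $B^{1-\kappa}\Phi(x)\asymp Bq^\kappa\sqrt\rho$. Thus the case $i=1$ follows from the second inequality in \eqref{eq:cost}. Let now $i\ge2$ and $2^{i-1}<q\le2^i$.

\emph{Sparse nodes.} If $\rho\le q^{-3/5}$, then $\chi(x)\le B\sqrt\rho\,q^{31/40-9/110}$. The exponent is $61/88<0.6932<\kappa$, so \eqref{eq:ind} holds already with $K_1$.

\emph{Nodes with a large local deficit.} From now on $\rho>q^{-3/5}$. Put $\varepsilon=q^{-3/440}$. Then
\[
\chi(x)\le m\rho\cdot q^{-9/40}\rho^{-4/11}\le m\rho\cdot q^{-9/40+12/55}=\varepsilon m\rho .
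\]
If $I(x)\ge\varepsilon m\rho$, then $\chi(x)\le\Delta(x)$ by Lemma~\ref{lem:deficit}.

\emph{The remaining nodes.} Suppose that $I(x)<\varepsilon m\rho$, and use the notation of Lemma~\ref{lem:deficit}. Both $k$ and $\bar k$ are at most the number of minority bits of the core, hence at most $m\rho$. That lemma gives $|k-\bar k|\le2\sqrt\varepsilon\,m\rho$. The numbers of zeros and ones in $u$ and $v$ are
\[
(n-k,\,k)\qquad\text{and}\qquad\big(n(1-\theta)-k/2,\ n\theta-k/2\big).
\]
Replacing $k$ by $\bar k$ turns them into the arguments on the left of Lemma~\ref{lem:potential}(i). The counts of the core differ from those of $x$ by at most $2$, and $\sqrt\varepsilon\,m\rho\ge\sqrt\varepsilon\,q^{2/5}\ge1$. The two parts of Lemma~\ref{lem:potential} and \eqref{eq:Phi} therefore give
\[
\Phi(u)+\Phi(v)\le\Phi(x)+Cm^{\kappa-1/2}\big(\sqrt\varepsilon\,m\rho\big)^{1/2}\le(1+C\varepsilon^{1/4})\Phi(x).
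\]
Also $B\le C\varepsilon^{1/4}B^{1-\kappa}\Phi(x)$, because $\varepsilon^{1/4}q^{\kappa-3/10}\ge1$. Both children have length at most $2^{i-1}B$. By the first inequality in \eqref{eq:cost} and the induction hypothesis,
\[
\chi(x)\le\Delta(u)+\Delta(v)+K_{i-1}(1+C\varepsilon^{1/4})B^{1-\kappa}\Phi(x).
\]
Since $\Delta(u)+\Delta(v)\le\Delta(x)$ and $\varepsilon^{1/4}\le2^{-3(i-1)/1760}$, this proves \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regret}, upper bound]
At the nonempty nodes of the ordinary tree of $s$, put $\chi(x)=\bar L(R(x))$. The function $\bar L$ is subadditive under concatenation, since $g+g'+1\le(g+1)(g'+1)$, and it is at most $3$ on a single bit. Hence $\chi(x)\le\chi(u)+\chi(v)+3$. By \eqref{eq:gap}, \eqref{eq:refined} and $\beta_*<\frac{31}{40}$, we have $\chi(x)\le C|x|^{31/40}\rho(x)^{7/11}$. So \eqref{eq:cost} holds for an absolute constant $B$, and Proposition~\ref{prop:pay} gives $L_\gap(R(s))\le E(s)-F(s)+CN^\kappa$. Add $F(s)$ and use \eqref{eq:E}.
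\end{proof}

\subsection{Every Residual Is Long}

\begin{lemma}\label{lem:long}
There is $c_0>0$ such that $|R(s)|\ge c_0|s|^\kappa$ for every string $s$.
\end{lemma}

\begin{proof}
Let $a_i$ be the minimum of $|R(s)|/|s|^\kappa$ over $1\le|s|\le2^i$. A nonempty string has a nonempty residual, so $0<a_i\le1$. Let $s$ have length $m\in(2^{i-1},2^i]$ and $|R(s)|<m^\kappa$, and put $n=|u|$, $k=\wt(u)$. By \eqref{eq:FE} and Pinsker's inequality,
\[
m^\kappa>|R(u)|\ge n\big(1-h(k/n)\big)\ge2(k-n/2)^2/n ,
\]
so $k\le n/2+\frac12m^{(1+\kappa)/2}$. With $\delta_i=3\cdot2^{-(i-1)(1-\kappa)/2}$, it follows that $|u|\ge(1-\delta_i)m/2$ and $|v|\ge(1-\delta_i)m/4$. Since $2^{-\kappa}+4^{-\kappa}=1$, we get $a_i\ge(1-\delta_i)a_{i-1}$ whenever $\delta_i<1$. The $\delta_i$ are summable, so $\inf_ia_i>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regret}, lower bound]
The laws $2^{-a}$ and $2^{-\gamma(a)}$ on the positive integers are distinct. By Cauchy--Schwarz and continuity, there is $t\in(0,\frac12)$ with $\omega=\sum_{a\ge1}2^{ta-(a+\gamma(a))/2}<1$. The integers in the gap description of $R$ add up to $|R|$ or $|R|+1$, and each sequence of integers describes at most two strings. If $s$ is uniform on $\bits^N$, a residual $R$ has probability $2^{-|R|}$, and $L_G-N=L_\gap(R)-|R|$. Hence
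\[
\E\,2^{t|R|-(L_G-N)/2}=\sum_R2^{t|R|-(|R|+L_\gap(R))/2}\le2\sqrt2\sum_{j\ge0}\omega^j\le C.
\]
Lemma~\ref{lem:long} and Markov's inequality give $\Pr\{L_G-N\le tc_0N^\kappa\}\le C2^{-tc_0N^\kappa/2}$.
\end{proof}

\section{The Boundary Penalty}\label{sec:concat}

Let $\widehat H_J(s)$ be the minimum of $\sum_iE(s_i)$ over the partitions of $s$ into at most $J$ consecutive pieces. Recall $\Pi$, $S$ and $\Lambda=\log(4N/J)$ from \eqref{eq:Pi}.

\begin{theorem}[Exact boundary penalty]\label{thm:concat}
Uniformly in $2\le J\le N$,
\[
\max_{s\in\bits^N}\big(F(s)-\widehat H_J(s)\big)\asymp\max_{s\in\bits^N}\big(L_G(s)-\widehat H_J(s)\big)\asymp\Pi(N,J).
\]
\end{theorem}

As $F\le L_G$, it suffices to bound $L_G$ from above and $F$ from below. Both proofs use
\begin{equation}\label{eq:scale}
S(\Lambda)/\zeta(S(\Lambda))\asymp\Lambda\qquad(\Lambda\ge2),
\end{equation}
which follows from $m/\zeta(m)=m^\alpha(\log2m)^\eta$. This scale has a simple meaning. Next to a long run of zeros, a residual one of a piece can turn into about $\Lambda$ fair bits. Making a node of length $K$ extremal for Theorem~\ref{thm:sparse} then gains about $\Lambda\zeta(K)$ fair bits and loses at most $K$, and the two balance at $K\asymp S(\Lambda)$.

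\subsection{The Upper Bound}

Fix an optimal partition and let $d=\lceil\log(N/J)\rceil\le\Lambda$. Refine it into at most $2J$ pieces $s_i$ of length at most $2^d$. By \eqref{eq:E}, $\sum_iE(s_i)\le\widehat H_J(s)$.

We follow the pieces through the ordinary tree of $s$, as the ancestries of \cite{Gar} do. Colour each input bit by its piece. Call a pair \emph{pure} if its two bits carry the same colour. The bits that a pure pair sends to the children inherit that colour, and those sent by other pairs are colourless. By induction, the bits of one colour are consecutive in each node, so all of them except possibly the first and the last lie in pure pairs. The bits of colour $i$ therefore form a trimmed tree with root $s_i$. Put $T=\sum_iz^\circ(s_i)$.

Call a bit \emph{loose} if it is colourless or trimmed. Residual bits and the bits of impure pairs are loose. An impure pair sends a single one to the next depth if it contains a one, and none otherwise. By induction on the depth, the loose ones at a given depth and the residual ones at smaller depths are together no more numerous than the ones trimmed up to that depth. Hence $z(s)\le T$, and each depth has at most $T$ loose ones.

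The impure pairs at depths less than $d$ thus emit at most $dT$ fair bits. At depth $d$, a node has at most one bit of each colour. All bits at that depth are then loose, and their total weight $W$ is at most $T$. Their number is at most $N$, so by \eqref{eq:FE} and \eqref{eq:E} the number of fair bits emitted at depths $d$ and beyond is at most
\[
W\log(\ee N/W)\le\Lambda T+J,
\]
where we used $t\log(J/t)\le J$. Likewise, \eqref{eq:gap} and $1+N/t\le(2N/J)\max(1,J/t)$ give $L_\gap(R(s))\le2\Lambda(T+1)+2J$. Adding the fair bits of the pure pairs,
\begin{equation}\label{eq:reduce}
L_G(s)\le\sum_i\big(F^\circ(s_i)+4\Lambda z^\circ(s_i)\big)+4\Lambda J.
\end{equation}

Take $\chi=4\Lambda z^\circ$ and $B=C_1S(\Lambda)$. Since $\kappa<\beta_*<\frac{31}{40}$, we have $\zeta(m)\le C\zeta(B)\max(q^\kappa,q^{31/40})$ for $m\ge1$ and $q=m/B$; when $q<1$, use $\log2B/\log2m\le1+\log(1/q)$. By \eqref{eq:scale}, $B/\zeta(B)\ge cC_1^\alpha\Lambda$. For a large absolute constant $C_1$, we thus have $B\ge8\Lambda$, and \eqref{eq:refined} yields \eqref{eq:cost}. Proposition~\ref{prop:pay} bounds the $i$-th term of \eqref{eq:reduce} by $E(s_i)+CB^{1-\kappa}(N/J)^\kappa$. Summing, with $\Lambda J\le C\,\Pi(N,J)$, gives $L_G(s)\le\widehat H_J(s)+C\,\Pi(N,J)$.\qed

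\subsection{Blocks Between Runs of Zeros}

The way a block is paired in each node depends on everything that precedes it. The lower bound needs a construction that works after any prefix ending in enough zeros.

Define $F_0(s)=0$ and $F_D(s)=\wt(u)+F_{D-1}(u)+F_{D-1}(v)$, where $u,v$ are computed after padding $s$ with a final zero if its length is odd. By induction, appending zeros does not change $F_D$. Call a string \emph{$D$-closed} if there is no one among its last $2^D-1$ bits; this includes the empty string. If $p$ is $D$-closed and $D\ge1$, then $p=p'0^e$ with $|p'|$ even and $e\in\bits$, and the strings $u,v$ of $p'$ are $(D-1)$-closed. Hence, by induction,
\begin{equation}\label{eq:FD}
F(p)\ge F_D(p)\qquad\text{for every $D$-closed }p.
\end{equation}

\begin{definition}
A triple $(m,w,g)$ is \emph{$D$-attainable} if, for every $D$-closed $p$, some string $a$ of length $m$ and weight $w$ satisfies $F_D(pa)\ge F_D(p)+g$. We call $g$ the \emph{gain}.
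\end{definition}

Increasing $m$ or decreasing $g$ preserves attainability, and we use this without comment.

\begin{lemma}[Gluing]\label{lem:glue}
(i) The triples $(m,w,0)$, $0\le w\le m$, and $(1,1,D)$ are $D$-attainable.

(ii) If $(n,k,g')$ and $(n-k,l,g'')$ are $(D-1)$-attainable, then $(2n+1,\,k+2l,\,k+g'+g'')$ is $D$-attainable.
\end{lemma}

\begin{proof}
Write $\Gamma_D(p;a)=F_D(pa)-F_D(p)$. If $|p|$ is even, then
\begin{equation}\label{eq:Gamma}
\Gamma_D(p;a)=\wt(a_\us)+\Gamma_{D-1}(p_\us;a_\us)+\Gamma_{D-1}(p_\vs;a_\vs),
\end{equation}
where the subscripts denote the strings $u,v$ after padding.

(i) The case $D=0$ is trivial. Otherwise write $p=p'0^e$ as above, so that $\Gamma_D(p;a)=\Gamma_D(p';0^ea)$. Induction with \eqref{eq:Gamma} gives $\Gamma_D(p;a)\ge0$. It also gives $\Gamma_D(p;1)=D$, because $0^e1$ has $u=1$ and an empty $v$.

(ii) If $|p|$ is odd, spend one position on appending a zero to $p$. Now $|p|$ is even, and $p_\us,p_\vs$ are $(D-1)$-closed. Choose $a_\us$ and $a_\vs$ attaining the two triples after these prefixes. Append a string of length $2n$ with children $a_\us,a_\vs$, and apply \eqref{eq:Gamma} and \eqref{eq:weight}.
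\end{proof}

The next lemma converts residual ones into fair bits.

\begin{lemma}\label{lem:convert}
Let $s\in\bits^m$ contain a one, and let $D\ge\log m$. For some $w'\le2\wt(s)$, the triple $\big(4m-1,\,w',\,\frac12(z(s)+1)(D-\log m)\big)$ is $D$-attainable.
\end{lemma}

\begin{proof}
We use induction on $m$. If $\wt(s)=1$, then $z(s)=1$ and Lemma~\ref{lem:glue}(i) applies. Otherwise $u$ or $v$ contains a one. Let $n=|u|$, $k=\wt(u)$, $\delta=D-\log m$, and let $e\in\bits$ be the weight of the remainder. To a child $x$ containing a one, assign its $(D-1)$-attainable triple from the induction hypothesis, whose gain is at least $\frac12(z(x)+1)\delta$. To a child without a one, assign $(e,e,e\delta)$.

Let $(m_1,w_1,g_1)$ and $(m_2,w_2,g_2)$ be the triples of $u$ and $v$. Then $m_1\le4n-1\le2m-1$, and
\[
w_1+m_2\le\begin{cases}2k+4(n-k)-1&\text{if both children contain a one,}\\ e+4n-1&\text{if only $v$ does,}\\ 2k+e&\text{if only $u$ does.}\end{cases}
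\]
Each of these is at most $2m-1$, since $m\ge2n+e$. Lemma~\ref{lem:glue}(ii), with $2m-1$ in place of $n$, shows that $(4m-1,w_1+2w_2,g_1+g_2)$ is $D$-attainable. In all three cases $w_1+2w_2\le2\wt(s)$ by \eqref{eq:weight}, and $g_1+g_2\ge\frac12(z(s)+1)\delta$ because $z(s)=z(u)+z(v)+e$.
\end{proof}

We now place extremal strings at the bottom of a tree of balanced nodes. In such a tree a $\vs$ step divides the length by four but uses only one unit of $D$, and the depth left over produces the gain. Put $\tau=1/(1+\varphi^{-2})<1$.

\begin{lemma}\label{lem:block}
Let $K\ge32$ be a power of two, $A=\frac14Z(K/32)$, and
\[
G_i(D)=\varphi^i\big[A(D-\tau i-\log K)-3K\big].
\]
For integers $i\ge0$, $D\ge i+\log K$ and $m,w$ with $|m-2^iK|\le2$ and $|2w-m|\le2$, the triple $(m,w,m+2+G_i(D))$ is $D$-attainable.
\end{lemma}

\begin{proof}
Put $n=\lfloor(m-1)/2\rfloor$, so that $m-2\le2n\le m-1$.

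Let first $i\le1$. Then $m+2\le3K$ and $\varphi^i\le2$, so a gain $g=2A(D-\log K)$ suffices. Lemma~\ref{lem:convert}, applied to a string of length $K/32$ with $Z(K/32)$ residual ones, gives a $(D-2)$-attainable triple $(K/8-1,w',g)$ with $w'\le K/16$. Let $e\in\bits$ be the parity of $w$. Gluing $(K/8,e,0)$ with this triple shows that $(K/4+1,k,g)$ is $(D-1)$-attainable, where $k=e+2w'\le K/8+1$. Now $n\ge K/4+1$, the number $w-k$ is even, and $k\le K/2-4\le\min(w,2n-w)$. So we may glue $(n,k,g)$ with $(n-k,(w-k)/2,0)$, which gives the claim.

Let now $i\ge2$. Choose $k\equiv w\pmod2$ with $|2k-n|\le2$, and put $l=(w-k)/2$. Then
\[
|n-2^{i-1}K|\le2,\qquad|n-k-2^{i-2}K|\le2,\qquad|2l-(n-k)|=|w-n|\le2 .
\]
The induction hypothesis applies at depth $D-1$, to $(n,k)$ with $i-1$ and to $(n-k,l)$ with $i-2$. Gluing gives the weight $w$ and the gain
\[
k+(n+2)+(n-k+2)+G_{i-1}(D-1)+G_{i-2}(D-1).
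\]
The first three terms add up to $2n+4\ge m+2$. The last two add up to $G_i(D)$, because $\varphi^{-1}+\varphi^{-2}=1$ and $\tau(\varphi^{-1}+2\varphi^{-2})=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concat}, lower bound]
Let $D=\lfloor\log(N/J)\rfloor$ and $b=\lfloor J/2\rfloor$. Suppose first that $D$ is large. Let $K$ be the largest power of two not exceeding $c_1S(D)$, where $c_1$ is a small absolute constant, and put $i=D-\log K$. For $D$ beyond a constant $D_0$ depending only on $c_1$, we have $K\ge32$ and $i\ge D/2$. Theorem~\ref{thm:sparse} and \eqref{eq:scale} give $K/A\le Cc_1^\alpha D$. Fix $c_1$ so small that $A(1-\tau)i\ge4K$. Then
\[
G_i(D)=\varphi^i\big[A(1-\tau)i-3K\big]\ge\varphi^iK=2^{\kappa D}K^{1-\kappa}.
\]
Using Lemma~\ref{lem:block} with $m=2^D$ and $w=m/2$, choose blocks $a_1,\dots,a_b$ of length $2^D$ in turn, following each by $2^D$ zeros so that the next prefix is $D$-closed. Extend the last run of zeros to obtain $s\in\bits^N$. This string has $2b\le J$ pieces, half of them constant, so $\widehat H_J(s)\le b2^D$. By \eqref{eq:FD},
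\[
F(s)-\widehat H_J(s)\ge b\,2^{\kappa D}K^{1-\kappa}\ge c\,\Pi(N,J).
\]
If $D\le D_0$, then $\Pi(N,J)\asymp J$, and $s=(10)^b0^{N-2b}$ has $\widehat H_J(s)=0$ and $F(s)\ge b$.
\end{proof}

\subsection{After the BWT}

Let $\ell\in\bits^N$ be the BWT of the reversal of $x\in\bits^N$, with the sentinel removed. The string $x$ is determined by $\ell$ and the row of the sentinel, and the code of \cite[Section~6]{Gar} has length $L_{\rm BG}(x)=\lceil\log(N+1)\rceil+L_G(\ell)$. For $0\le k<N$, let $E_k(x)$ be the sum, over the contexts of length $k$, of the empirical entropy of the symbols that follow the context in $x$.

\begin{corollary}\label{cor:bwt}
For every $x\in\bits^N$ and $0\le k<N$,
\[
L_{\rm BG}(x)\le E_k(x)+C\,2^{k(1-\kappa)}N^\kappa(\log4N)^{1.35}.
\]
For all but a fraction $C(N+1)2^{-cN^\kappa}$ of the strings $x$, we have $L_{\rm BG}(x)\ge E_k(x)+cN^\kappa$ for every $k$.
\end{corollary}

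\begin{proof}
By the lemma on context intervals in \cite[Section~6.1]{Gar}, $\ell$ is a concatenation of at most $\min(N,2^k+k)$ pieces whose empirical entropies add up to $E_k(x)$. Apply Theorem~\ref{thm:concat}, or Theorem~\ref{thm:regret} if $k=0$. For the lower bound, $E_k(x)\le N$, and each exceptional string $\ell$ of Theorem~\ref{thm:regret} comes from at most $N+1$ inputs.
\end{proof}

\section{Discussion}

\emph{Why the computations suggested a smaller exponent.} The conjecture of \cite{Gar} rests on exact values of $Z(N)$, whose fitted exponent between $2^{10}$ and $2^{14}$ is $0.71$ to $0.72$. The logarithmic slope of $N^{\beta_*}(\log N)^{-\eta}$ is $\beta_*-\eta/\ln N$, about $0.71$ at $N=2^{12}$. Those values are therefore consistent with Theorem~\ref{thm:sparse}.

\emph{Open problems.} (i) \emph{The constants.} We have determined orders of growth only. The constant produced by the proof of Proposition~\ref{prop:pay} is very large, so our bounds do not improve the explicit ones of \cite{Gar} at practical lengths. (ii) \emph{The factors after the BWT.} Corollary~\ref{cor:bwt} gives the exact power of $N$, but we have no matching lower bound for its logarithmic factor or its dependence on $k$, because the extremal strings of Theorem~\ref{thm:concat} need not be BWT outputs.

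\end{document}
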